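\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\er}{\mathbf{e}_r}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of global well-posedness for radially symmetric compressible flows with swirl in a disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Meng proved that the compressible Navier--Stokes equations in a disk, with no-slip boundary, constant shear viscosity and bulk viscosity $\lambda=\rho^\beta$, $\beta\ge1$, have a unique global strong solution for large radially symmetric data with swirl and vacuum. The density is bounded uniformly in time and the flow tends to equilibrium. We give a short proof of this theorem. The density bound follows from the energy identity and a maximum principle for the primitive of the radial momentum. One differential inequality covers all $\beta\ge1$ and all pressure exponents $\gamma>1$, and no higher integrability of the density or of the velocity is needed. We also obtain an exponential rate of convergence.
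\end{abstract}

\section{Introduction}

Let $\Omega=B_R\subset\mathbb R^2$ be a disk. We study the system
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\div(\rho\bu)=0,\\
(\rho\bu)_t+\div(\rho\bu\otimes\bu)+\nabla P=\mu\Delta\bu+\nabla\big((\mu+\lambda)\div\bu\big)
\end{cases}
\end{equation}
for a density $\rho\ge0$ and a velocity $\bu$, where
\[
P=\rho^\gamma,\qquad \mu=\text{const}>0,\qquad \lambda=\rho^\beta .
\]
The initial and boundary conditions are
\begin{equation}\label{data}
(\rho,\bu)|_{t=0}=(\rho_0,\bu_0),\qquad \bu|_{\partial\Omega}=0 .
\end{equation}

When both viscosities are constant, strong solutions exist for a short time \cite{Sol,SS,CCK}, and for all time if the data are close to equilibrium \cite{MN} or have small energy \cite{HLX}. For general large data one has weak solutions \cite{Lions}.

The law $\lambda=\rho^\beta$ was introduced by Vaigant--Kazhikhov \cite{VK}, who obtained large global strong solutions in two dimensions for $\beta>3$. Jiu--Wang--Xin \cite{JWX} admitted vacuum, and Huang--Li \cite{HL} reached $\beta>4/3$ on the torus. In that range, Fan--Li--Li \cite{FLL} treated slip boundaries and Fan--Li--Wang \cite{FLW} proved exponential relaxation. Recently Fan--Jiang--Li--L\"u \cite{FJLL1,FJLL2} covered $\beta>1$ on the torus, in the plane and with slip boundaries. The endpoint $\beta=1$ was reached by Fan--Huang--Lei \cite{FHL} on the torus and by Li--Liang--Ye \cite{LLY} in the plane. These works do not include the no-slip condition. Under radial symmetry, Huang--Meng--Ni \cite{HMN} solved a free boundary problem at $\beta=1$, and Huang--Su--Yan--Yu \cite{HSYY} solved the no-slip problem without swirl for $\beta>1$. Huang--Meng \cite{HM} then allowed swirl and every $\beta\ge1$, with a density bound uniform in time. Our purpose is to simplify the proof of their theorem.

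Write $r=|x|$, $\er=x/r$ and $(a_1,a_2)^\perp=(-a_2,a_1)$. We call $(\rho,\bu)$ \emph{symmetric} if it is invariant under rotations, that is,
\[
\rho=\rho(r,t),\qquad \bu=u(r,t)\,\er+v(r,t)\,\er^\perp .
\]
The component $v$ is the swirl. With $\nu=2\mu+\lambda$, the radial part of the momentum equation is
\begin{equation}\label{radial}
(\rho u)_t+\partial_r(\rho u^2)+\frac{\rho(u^2-v^2)}r=\partial_r(\nu\div\bu-P).
\end{equation}

Function spaces and unmarked integrals are over $\Omega$, and $\norm{\cdot}_p$ is the $L^p$ norm. We set
\[
\dot f=f_t+\bu\cdot\nabla f,\qquad \bar f=\frac1{|\Omega|}\int f\,dx,\qquad
\omega=\curl\bu=\partial_1u_2-\partial_2u_1,\qquad \rho_s=\overline{\rho_0}.
\]
Fix $q>2$. A \emph{strong solution} on $[0,T]$ is a pair satisfying \eqref{NS} almost everywhere and \eqref{data}, with
\[
0\le\rho\in C([0,T];W^{1,q}),\quad \bu\in C([0,T];H^1_0)\cap L^2(0,T;H^2),\quad \rho_t,\bu_t\in L^2(0,T;L^2).
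\]

\begin{thm}\label{main}
Let $\beta\ge1$ and $\gamma>1$. Let $(\rho_0,\bu_0)$ be symmetric, with $0\le\rho_0\in W^{1,q}$, $\bu_0\in H^1_0$ and
\begin{equation}\label{compat}
-\mu\Delta\bu_0-\nabla\big((\mu+\rho_0^\beta)\div\bu_0\big)+\nabla\rho_0^\gamma=\sqrt{\rho_0}\,g
\quad\text{for some }g\in L^2 .
\end{equation}
Then \eqref{NS}--\eqref{data} has exactly one strong solution on every interval $[0,T]$. It is symmetric, and
\begin{equation}\label{reg}
\sqrt\rho\,\bu,\ \sqrt\rho\,\dot\bu\in L^\infty(0,\infty;L^2),\quad
\rho\in L^\infty(0,\infty;L^\gamma),\quad
\nabla\bu,\ \nabla\dot\bu\in L^2(0,\infty;L^2).
\end{equation}
There is a constant $M$, depending only on $\mu,\beta,\gamma,R,\norm{\rho_0}_\infty$ and $\norm{\bu_0}_{H^1}$, such that
\begin{equation}\label{bound}
\sup_{t\ge0}\norm{\rho(t)}_\infty\le M .
\end{equation}
Finally, for each $1\le p<\infty$ there are $C_p,\alpha_p>0$ such that
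\begin{equation}\label{decay}
\norm{\rho(t)-\rho_s}_p+\norm{\nabla\bu(t)}_p\le C_pe^{-\alpha_pt},\qquad t\ge0 .
\end{equation}
\end{thm}

\begin{rmk}
This is the main theorem of Huang--Meng \cite[Theorem 1.1]{HM}, with the rate in \eqref{decay} added. Their paper also has a separate result for $0<\beta<1$ and small initial density, which is not considered here.
\end{rmk}

Let us describe the proof. The difficulty lies in \eqref{bound}. Define $\theta$ and the radial function $\psi$ by
\begin{equation}\label{def}
\theta=\theta(\rho)=2\mu\log\rho+\frac{\rho^\beta}\beta,\qquad\qquad \partial_r\psi=\rho u,\quad \bar\psi=0 .
\end{equation}
They satisfy
\[
\dot\theta=-\nu\div\bu,\qquad \dot\psi=\nu\div\bu-P+S,
\]
with a harmless remainder $S$. The sum of these equations controls $\theta+\psi$. It remains to bound $\psi$, and the kinetic energy fails to do so by a logarithm at the origin.

In \cite{HM} this loss is repaired in three parameter regimes. Two of them require the growth of $\norm{\nabla\bu}_2$ in terms of the maximal density. Two require time-uniform $L^p$ bounds for $\rho$. The endpoint $\beta=1$ also requires a Bogovskii estimate and a bound for $\int\rho|\bu|^{2+\delta}dx$, with $\delta$ depending on the maximal density. We replace all of this by two observations.

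\begin{enumerate}
\item The equation for $\psi$ obeys a maximum principle. At a spatial extremum of $\psi$ the term $\nu\div\bu$ has the favorable sign, so only $P$ and $S$ can increase $\norm\psi_\infty$.
\item If $\norm\psi_\infty$ is comparable to the maximal density, then the dissipation rate $D$ is exponentially large in $\norm\psi_\infty$. It therefore dominates the pressure, whatever $\gamma$ is.
\end{enumerate}
As a result, for a suitable constant $K$, the quantity
\[
Z=\max\big\{K,\ \max(\theta+\psi),\ 2\max|\psi|\big\}
\]
satisfies $Z'\le CZD$. Since $D$ is integrable in time, $Z$ is bounded.

Several ingredients are borrowed. The combination $\theta+\psi$ is due to Vaigant--Kazhikhov \cite{VK}. Its radial form is that of \cite{HSYY,HM}; the normalization $\bar\psi=0$ takes the place of their boundary formula for the effective viscous flux. Damping $\theta+\psi$ by the pressure is the mechanism of Zlotnik's lemma \cite{Zl}, and logarithmic bounds for $\psi$ appear in \cite{HL,HM}. The maximum is differentiated as in Hamilton \cite{Ham}. For viscosities of Bresch--Desjardins type, Huang and B.~Li \cite{HBL} apply a maximum principle to the larger of two other coupled quantities. The higher order estimates follow Hoff \cite{Hoff} and Huang--Li \cite{HL}, with the separation of radial and angular forces observed in \cite{HM}, and the approximation of the data is that of \cite{HM}. As far as we know, the use of the two observations above to bound the density is new.

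Section \ref{s2} contains the local theory and some facts on symmetric fields. The density bound is proved in Section \ref{s31} and the higher order estimates in Section \ref{s32}. Section \ref{s4} finishes the proof of Theorem \ref{main}.

\section{Preliminary}\label{s2}

We take as known the classical local theory for positive densities, which goes back to \cite{Sol,SS}. The following version is the usual starting point for this model (compare \cite[Lemma 2.1]{HL}), and it is also the one adopted in \cite{HM}. It involves neither symmetry nor any restriction on $\beta>0$.

\begin{lema}\label{local}
Let $\rho_0\in H^2$, $\inf\rho_0>0$ and $\bu_0\in H^2\cap H^1_0$. There is $T>0$, depending only on $\mu,\beta,\gamma,R$ and on upper bounds for $\norm{(\rho_0,\bu_0)}_{H^2}$ and $1/\inf\rho_0$, such that \eqref{NS}--\eqref{data} has a unique solution on $[0,T]$ with $\inf\rho>0$ and
\begin{equation}\label{class}
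\rho\in C([0,T];H^2),\qquad \bu\in C([0,T];H^2)\cap L^2(0,T;H^3),\qquad \bu_t\in L^2(0,T;H^1_0).
\end{equation}
\end{lema}

By uniqueness and rotation invariance, symmetric data give a symmetric solution. The equations also give $\rho_t\in C([0,T];H^1)$ and $\dot\bu\in C([0,T];L^2)\cap L^2(0,T;H^1_0)$.

Apart from this lemma we use only standard inequalities, compactness, and linear elliptic and transport theory. Recall that $\Delta\bw=\nabla\div\bw+\nabla^\perp\curl\bw$, and that $\norm{\nabla\bw}_2^2=\norm{\div\bw}_2^2+\norm{\curl\bw}_2^2$ for $\bw\in H^1_0$. For a symmetric field $\bw=a(r)\er+b(r)\er^\perp$, polar coordinates give
\begin{equation}\label{polar}
|\nabla\bw|^2=(a')^2+(b')^2+\frac{a^2+b^2}{r^2},\qquad \div\bw=a'+\frac ar,\qquad \curl\bw=b'+\frac br .
\end{equation}

\begin{lema}\label{sym}
If $\bw\in H^1_0$ is symmetric and $2\le p\le\infty$, then
\begin{gather}
\int_0^R\frac{|\bw|^2}r\,dr\le\frac1{2\pi}\norm{\nabla\bw}_2^2,\qquad \norm\bw_\infty^2\le\frac1{2\pi}\norm{\nabla\bw}_2^2,\label{hardy}\\
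\norm{\nabla\bw}_p\le C\big(\norm{\div\bw}_p+\norm{\curl\bw}_p\big).\label{divcurl}
\end{gather}
\end{lema}

\begin{proof}
The first inequality is immediate from \eqref{polar}. The second follows from
\[
|\bw|^2\le\int_0^R2|\bw||\partial_r\bw|\,dr\le\int_0^R|\nabla\bw|^2\,r\,dr .
\]
Integrating $(ra)'=r\div\bw$ from the origin gives $a(r)/r=\int_0^1(\div\bw)(sx)\,s\,ds$. By Minkowski's inequality,
\[
\norm{a/r}_p\le\norm{\div\bw}_p\int_0^1s^{1-2/p}\,ds\le\norm{\div\bw}_p .
\]
Likewise $\norm{b/r}_p\le\norm{\curl\bw}_p$. Now \eqref{divcurl} follows from \eqref{polar}.
\end{proof}

\section{A priori estimates}\label{s3}

In this section $\beta\ge1$, $\gamma>1$, and $(\rho,\bu)$ is a symmetric solution of class \eqref{class} on some interval $[0,T]$, with $\rho>0$. Unless stated otherwise, constants depend only on $\mu,\beta,\gamma,R$ and on upper bounds for $\norm{\rho_0}_\infty$ and $\norm{\bu_0}_{H^1}$. In particular they do not depend on $T$ or on $\inf\rho_0$. Put
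\[
E=\int\Big(\frac12\rho|\bu|^2+\frac P{\gamma-1}\Big)dx,\qquad
D=\int\big(\nu(\div\bu)^2+\mu\omega^2\big)dx\ \ge\ \mu\norm{\nabla\bu}_2^2 .
\]
Testing the momentum equation with $\bu$ gives
\begin{equation}\label{energy}
E'+D=0,\qquad\text{hence}\qquad \sup_{[0,T]}E+\int_0^TD\,dt\le C .
\end{equation}

\subsection{Uniform upper bound of density}\label{s31}

Let $\theta$ and $\psi$ be as in \eqref{def}, and let $m(t)=\norm{\rho(t)}_\infty$. Since $\rho\,\theta'(\rho)=\nu$, the continuity equation gives
\begin{equation}\label{theta}
\dot\theta=-\nu\div\bu .
\end{equation}

\begin{lema}\label{psi}
There are constants $C_0\ge1$ and $C$ such that, for almost every $t$:
\begin{enumerate}
\item[\textup{(i)}] $\dot\psi=\nu\div\bu-P+S$, where $S(\cdot,t)\in C(\overline\Omega)$ and $\norm S_\infty\le C_0+C(m+m^\beta)D$;
\item[\textup{(ii)}] $\norm\psi_\infty^2\le Cm\log(1+mD)$;
\item[\textup{(iii)}] if $\sigma=\pm1$ and $\sigma\psi(\cdot,t)$ attains its maximum over $\overline\Omega$ at $x_0$, then $\sigma\div\bu(x_0,t)\le0$.
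\end{enumerate}
\end{lema}

\begin{proof}
(i) Since $\dot\psi=\psi_t+\rho u^2$, we have $S=\psi_t+\rho u^2-\nu\div\bu+P$. Equation \eqref{radial} says that $\partial_rS=\rho(v^2-u^2)/r$. By \eqref{hardy}, $S$ is continuous and its oscillation is at most $CmD$. As $\psi_t$ and $\div\bu$ have mean zero,
\[
\bar S=\overline{\rho u^2}+\bar P-\overline{\lambda\div\bu}.
\]
The first two terms are bounded by \eqref{energy}. The modulus of the last is at most $C(m^\beta D)^{1/2}\le1+Cm^\beta D$.

(ii) If $D=0$, then $\psi=0$. Otherwise take $\varepsilon=R/(mD)$. Since $\psi$ vanishes somewhere,
\[
\norm\psi_\infty^2\le\Big(\int_0^R\rho|u|\,dr\Big)^2\le\int_0^R\rho u^2\,(r+\varepsilon)\,dr\ \int_0^R\frac{\rho}{r+\varepsilon}\,dr .
\]
By \eqref{energy} and \eqref{hardy}, the first factor is at most $C+C\varepsilon mD\le C$. The second is at most $m\log(1+mD)$.

(iii) For almost every $t$ we have $\bu\in H^3\subset C^1(\overline\Omega)$. Let $r_0=|x_0|$. Then $u(r_0)=0$. This follows from $\rho u=\partial_r\psi$ if $0<r_0<R$, from symmetry if $r_0=0$, and from \eqref{data} if $r_0=R$. If $\sigma\partial_ru(r_0)$ were positive, $\sigma\partial_r\psi=\sigma\rho u$ would have the sign of $r-r_0$ near $r_0$. Then $r_0$ would be a strict local minimum of $\sigma\psi$ on $[0,R]$, which is impossible. Thus $\sigma\partial_ru(r_0)\le0$. Finally, $\div\bu(x_0)$ equals $\partial_ru(r_0)$ if $r_0>0$, and $2\partial_ru(0)$ if $r_0=0$.
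\end{proof}

\begin{prop}\label{density}
There is a constant $M$ such that $\rho\le M$ on $\overline\Omega\times[0,T]$.
\end{prop}

\begin{proof}
Let $K=1+2\theta(C_0^{1/\gamma})\ge1$ and
\[
Z(t)=\max\Big\{K,\ \max_{\overline\Omega}(\theta+\psi)(\cdot,t),\ 2\norm{\psi(t)}_\infty\Big\}.
\]
Then $\theta\le2Z$ everywhere. Since $\beta\ge1$, and $m^\beta\le\beta\theta(m)$ when $m\ge1$, we get
\begin{equation}\label{mZ}
m\le2\beta Z,\qquad m^\beta\le2\beta Z,\qquad\text{and so}\qquad \norm S_\infty\le C_0+CZD .
\end{equation}
We claim that
\begin{equation}\label{key}
Z'\le CZD\qquad\text{for almost every }t .
\end{equation}

We first compute $Z'$. The field $\bu\in L^2(0,T;C^1(\overline\Omega))$ vanishes on $\partial\Omega$, so its flow $X(t,\cdot)$ is a diffeomorphism of $\overline\Omega$. Let $f$ be one of the four functions $K$, $\theta+\psi$, $2\psi$, $-2\psi$. By \eqref{theta} and Lemma \ref{psi}(i), $\dot f\in L^2(0,T;C(\overline\Omega))$. Hence $t\mapsto f(X(t,\cdot),t)$ belongs to $W^{1,2}(0,T;C(\overline\Omega))$, and $Z$, the largest value of these four maps, is absolutely continuous. For almost every $t$, the function $Z$ and the four maps are differentiable and Lemma \ref{psi} applies. Fix such a $t$, and choose $f$ and $x_0=X(t,y)$ with $Z(t)=f(x_0,t)$. The function $s\mapsto Z(s)-f(X(s,y),s)$ is nonnegative and vanishes at $s=t$. Therefore
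\[
Z'(t)=\dot f(x_0,t).
\]
If $f=K$, this is zero. Two cases remain.

\smallskip
\emph{Case 1: $f=\theta+\psi$.} At $x_0$ we have $\theta=Z-\psi\ge Z/2\ge\theta(C_0^{1/\gamma})$, so $P\ge C_0$. By \eqref{theta}, Lemma \ref{psi}(i) and \eqref{mZ},
\[
Z'=S-P\le CZD .
\]

\emph{Case 2: $f=2\sigma\psi$ with $\sigma=\pm1$.} Here $x_0$ maximizes $\sigma\psi$. By Lemma \ref{psi}(i), (iii) and \eqref{mZ},
\[
Z'=2\sigma(\nu\div\bu-P+S)\le2m^\gamma+2\norm S_\infty\le CZ^\gamma+CZD .
\]
Moreover $Z=2\norm\psi_\infty$, so Lemma \ref{psi}(ii) and \eqref{mZ} give $Z^2\le CZ\log(1+2\beta ZD)$. Thus $e^{Z/C}-1\le2\beta ZD$. As $Z\ge1$, it follows that $Z^\gamma\le CZD$.

\smallskip
This proves \eqref{key}. Next, $Z(0)\le C$, because $\theta$ is increasing and $\norm{\psi(0)}_\infty\le R\norm{\rho_0}_\infty\norm{\bu_0}_\infty\le C$ by \eqref{hardy}. Gronwall's inequality and \eqref{energy} give $Z\le C$, and then $m\le C$ by \eqref{mZ}.
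\end{proof}

\subsection{Higher order estimates}\label{s32}

From now on we use $\rho\le M$ freely. Let $G=\nu\div\bu-P+\bar P$ be the effective viscous flux. The momentum equation reads
\begin{equation}\label{mom}
\rho\dot\bu=\nabla G+\mu\nabla^\perp\omega .
\end{equation}
The first term on the right is parallel to $\er$ and the second to $\er^\perp$. Hence, pointwise,
\begin{equation}\label{pointwise}
|\nabla G|\le\rho|\dot\bu|,\qquad \mu|\nabla\omega|\le\rho|\dot\bu| .
\end{equation}
Put
\[
U=\norm{\nabla\bu}_2,\qquad A^2=\int\Big(\frac{G^2}\nu+\mu\omega^2\Big)dx,\qquad B=\norm{\sqrt\rho\,\dot\bu}_2 .
\]
Constants may now also depend on an upper bound for $B(0)$.

\begin{prop}\label{hoff}
For every $p<\infty$,
\begin{equation}\label{uniform}
\sup_{[0,T]}B+\int_0^T\norm{\nabla\dot\bu}_2^2\,dt\le C,\qquad \sup_{[0,T]}\norm{\nabla\bu}_p\le C_p .
\end{equation}
Moreover, for constants $C,\alpha>0$ depending also on a positive lower bound for $\rho_s$,
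\begin{equation}\label{decay2}
\norm{\rho(t)-\rho_s}_2+\norm{\nabla\bu(t)}_2\le Ce^{-\alpha t}.
\end{equation}
\end{prop}

\begin{proof}
The definition of $G$ gives $A\le C(1+U)$ and $U\le C(1+A)$. Since $|\bar G|\le CU$ and $\bar\omega=0$, Poincar\'e's inequality and \eqref{pointwise} give
\begin{equation}\label{H1}
\norm G_{H^1}+\norm\omega_{H^1}\le C(B+U),\qquad\text{hence}\qquad \norm{P-\bar P}_2\le C(B+U).
\end{equation}
We combine this with \eqref{divcurl}, the inequality $\norm f_4^2\le C\norm f_2\norm f_{H^1}$, and $\norm{P-\bar P}_4^2\le C\norm{P-\bar P}_2$. The result is
\begin{equation}\label{L4}
N:=\norm G_4^2+\norm\omega_4^2+\norm{\nabla\bu}_4^2\le C(1+U)(B+U).
\end{equation}
Next, $\dot\lambda=-\beta\lambda\div\bu$ and $\dot P=-\gamma P\div\bu$ yield
\begin{equation}\label{dots}
\dot G=\nu\div\dot\bu+Q,\qquad \dot\omega=\curl\dot\bu-\omega\div\bu,
\end{equation}
where
\[
Q=-\nu\sum_{i,j}\partial_iu_j\,\partial_ju_i-\beta\lambda(\div\bu)^2+\gamma P\div\bu-(\gamma-1)\overline{P\div\bu}.
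\]
Thus $|Q|\le C(|\nabla\bu|^2+|\nabla\bu|+U)$.

\smallskip
\emph{Step 1: the bound for $A$.} Testing \eqref{mom} with $\dot\bu$ gives $B^2=-\int(G\div\dot\bu+\mu\omega\curl\dot\bu)\,dx$. With \eqref{dots}, \eqref{H1} and \eqref{L4}, we obtain
\begin{align*}
\frac12(A^2)'+B^2&=\int\frac{GQ}\nu\,dx+\int\Big(\frac{\nu+\beta\lambda}{2\nu^2}G^2-\frac\mu2\omega^2\Big)\div\bu\,dx\\
&\le CU(N+\norm G_2)\le CU(1+U)(B+U).
\end{align*}
Hence $(A^2)'+B^2\le CU^2(1+A^2)$. By \eqref{energy} and Gronwall's inequality,
\begin{equation}\label{A}
A+U\le C,\qquad (A^2)'+B^2\le CU^2,\qquad \int_0^TB^2\,dt\le C .
\end{equation}

\emph{Step 2: the bound for $B$.} Apply $\partial_t+\div(\bu\,\cdot)$ to each component of \eqref{mom}. Use \eqref{dots} and the identity
\[
\partial_t\partial_jf+\div(\bu\,\partial_jf)=\partial_j(\dot f+f\div\bu)-\div(f\,\partial_j\bu)
\]
for $f=G$ and $f=\omega$. This gives, in $L^2(0,T;H^{-1})$,
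\[
(\rho\dot\bu)_t+\div(\rho\bu\otimes\dot\bu)=\nabla(\nu\div\dot\bu)+\mu\nabla^\perp\curl\dot\bu+\div\mathbb F,
\]
with a matrix $\mathbb F$ such that $|\mathbb F|\le C|Q|+C(|G|+|\omega|)|\nabla\bu|$. By \eqref{L4} and \eqref{A}, $\norm{\mathbb F}_2\le C(N+U)\le C(B+U)$. Testing with $\dot\bu\in L^2(0,T;H^1_0)$ yields
\[
(B^2)'+\mu\norm{\nabla\dot\bu}_2^2\le C(B^2+U^2).
\]
The time integral of the right side is bounded by \eqref{A} and \eqref{energy}. This proves the first part of \eqref{uniform}. The second follows from \eqref{divcurl}, \eqref{H1} and $H^1\subset L^p$.

\smallskip
\emph{Step 3: decay.} By conservation of mass,
\[
\mathcal E:=E-\frac{|\Omega|\rho_s^\gamma}{\gamma-1}
=\int\Big(\frac12\rho|\bu|^2+\frac{\rho^\gamma-\rho_s^\gamma-\gamma\rho_s^{\gamma-1}(\rho-\rho_s)}{\gamma-1}\Big)dx .
\]
As $0<\rho\le M$, this is comparable to $\norm{\sqrt\rho\,\bu}_2^2+\norm{\rho-\rho_s}_2^2$. By convexity of $P$,
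\[
\rho_s^{\gamma-1}\norm{\rho-\rho_s}_2^2\le\int(P-\rho_s^\gamma)(\rho-\rho_s)\,dx=\int(P-\bar P)(\rho-\rho_s)\,dx .
\]
So \eqref{H1} gives $A^2+\mathcal E\le C(B^2+U^2)$. For a large constant $k$, \eqref{energy} and \eqref{A} give $(A^2+k\mathcal E)'\le-(B^2+U^2)$. Hence $A^2+k\mathcal E$ decays exponentially. Since $U\le C(A+\norm{P-\bar P}_2)\le C(A+\norm{\rho-\rho_s}_2)$, we obtain \eqref{decay2}.
\end{proof}

In the last estimates the constants may depend on $T$, but they stay bounded when $T$ does.

\begin{prop}\label{high}
With $C_T$ depending also on $q$, $T$ and $\norm{\nabla\rho_0}_q$,
\begin{equation}\label{W1q}
\sup_{[0,T]}\big(\norm\rho_{W^{1,q}}+\norm{\rho_t}_q+\norm\bu_{H^2}\big)+\int_0^T\big(\norm\bu_{W^{2,q}}^2+\norm{\bu_t}_{H^1}^2\big)dt\le C_T .
\end{equation}
With $\hat C$ depending also on $T$, $\inf\rho_0$ and $\norm{\rho_0}_{H^2}$,
\begin{equation}\label{H2}
\sup_{[0,T]}\big(\norm{1/\rho}_\infty+\norm\rho_{H^2}\big)\le\hat C .
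\end{equation}
\end{prop}

\begin{proof}
Let $h=1+\norm{\nabla\dot\bu}_2$, so that $\int_0^Th^2dt\le C(1+T)$. The field $\dot\bu$ is symmetric and lies in $H^1_0$. Lemma \ref{sym} and \eqref{pointwise} therefore give, in turn,
\[
\norm{\dot\bu}_\infty\le Ch,\qquad \norm G_{W^{1,\infty}}+\norm\omega_{W^{1,\infty}}\le Ch,\qquad \norm{\nabla\bu}_\infty\le Ch .
\]
Differentiating $\nu\div\bu=G+P-\bar P$ and using $\beta,\gamma\ge1$, we find
\begin{equation}\label{graddiv}
|\nabla\div\bu|+|\nabla\omega|\le C\rho|\dot\bu|+C(1+|\nabla\bu|)|\nabla\rho| .
\end{equation}
The gradient of the continuity equation is
\begin{equation}\label{gradrho}
(\partial_t+\bu\cdot\nabla)\partial_j\rho=-\partial_j\bu\cdot\nabla\rho-\partial_j\rho\div\bu-\rho\,\partial_j\div\bu .
\end{equation}
Its right side is bounded in modulus by $Ch(1+|\nabla\rho|)$. Thus $\frac d{dt}\norm{\nabla\rho}_q\le Ch(1+\norm{\nabla\rho}_q)$, and $\norm{\nabla\rho}_q\le C_T$. The elliptic estimate $\norm\bu_{W^{2,p}}\le C\norm{\Delta\bu}_p$ for $p=2,q$, with \eqref{graddiv} and \eqref{uniform}, gives
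\[
\norm\bu_{H^2}\le C\big(B+(1+\norm{\nabla\bu}_{2q/(q-2)})\norm{\nabla\rho}_q\big)\le C_T,\qquad \norm\bu_{W^{2,q}}\le C_Th .
\]
The rest of \eqref{W1q} follows from $\rho_t=-\div(\rho\bu)$ and $\bu_t=\dot\bu-\bu\cdot\nabla\bu$.

We turn to \eqref{H2}. Along particle paths, $\log\rho$ changes at the rate $|\div\bu|\le Ch$. This bounds $\rho$ from below. So $\rho$ and $P$ are smooth functions of $\theta$, which ranges in a fixed compact interval. We may take $q=4$ above, because $H^2\subset W^{1,4}$. Since $\nabla G$ is the radial part of $\rho\dot\bu$, \eqref{polar} gives $\norm{\nabla^2G}_2\le\norm{\nabla(\rho\dot\bu)}_2\le\hat Ch$. The $H^2$ estimate for the transport equation $\dot\theta=-G-P+\bar P$ now reads
\begin{align*}
\frac d{dt}\norm{\nabla^2\theta}_2&\le C\big(\norm{\nabla\bu}_\infty\norm{\nabla^2\theta}_2+\norm{\nabla^2\bu}_4\norm{\nabla\theta}_4+\norm{\nabla^2G}_2+\norm{\nabla^2P}_2\big)\\
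&\le\hat Ch\,(1+\norm{\nabla^2\theta}_2).
\end{align*}
Gronwall's inequality proves \eqref{H2}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\subsection{Existence and asymptotic behavior}

If $\rho_0\equiv0$, then \eqref{compat} forces $\bu_0=0$, and we take the zero solution. So let $\rho_s>0$. After setting $g=0$ where $\rho_0=0$, the field $g$ is symmetric. Choose radial functions $\rho_0^n\in C^\infty(\overline\Omega)$ with $\inf\rho_0^n>0$ and $\rho_0^n\to\rho_0$ in $W^{1,q}$, hence uniformly. Let $\bu_0^n\in H^1_0$ be the Lax--Milgram solution of \eqref{compat} with $\rho_0^n$ in place of $\rho_0$. It is symmetric by uniqueness, and it lies in $H^2$ by elliptic regularity. The coefficients converge uniformly, so $\bu_0^n\to\bu_0$ in $H^1$.

Lemma \ref{local} gives a symmetric solution $(\rho^n,\bu^n)$ with these data, and $B(0)=\norm g_2$ for every $n$. If its maximal existence time $T^*$ were finite, Proposition \ref{high} would bound $\norm{(\rho^n,\bu^n)}_{H^2}$ and $1/\inf\rho^n$ on $[0,T^*)$. Lemma \ref{local} would then continue the solution beyond $T^*$. So the solution is global.

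Proposition \ref{density} and the estimates \eqref{energy}, \eqref{uniform}, \eqref{decay2}, \eqref{W1q} hold uniformly for large $n$. By the Aubin--Lions lemma, along a subsequence and for every $T$,
\[
\rho^n\to\rho\ \text{ in }C(\overline\Omega\times[0,T]),\qquad
\bu^n\to\bu\ \text{ in }C([0,T];H^1_0),\qquad
\bu^n_t\rightharpoonup\bu_t\ \text{ in }L^2(0,T;H^1).
\]
The limit is symmetric and solves \eqref{NS}--\eqref{data}. By lower semicontinuity it inherits the uniform bounds. This gives \eqref{reg} and \eqref{bound}. Interpolating between \eqref{decay2} and the bounds \eqref{bound}, \eqref{uniform} gives \eqref{decay}.

Finally, $\nabla\rho\in L^\infty(0,T;L^q)$ solves the transport equation \eqref{gradrho}. By \eqref{W1q}, the velocity lies in $L^2(0,T;W^{1,\infty})$ and the right side lies in $L^2(0,T;L^q)$. Linear transport theory \cite{DL} gives $\nabla\rho\in C([0,T];L^q)$. Hence $(\rho,\bu)$ is a strong solution.

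\subsection{Uniqueness}

Let $(\tilde\rho,\tilde\bu)$ be another strong solution on $[0,T]$ with the same data, symmetric or not. Put $\eta=\tilde\rho-\rho$ and $\bw=\tilde\bu-\bu$. Then
\begin{align*}
\eta_t+\div(\eta\bu)&=-\div(\tilde\rho\bw),\\
\tilde\rho(\bw_t+\tilde\bu\cdot\nabla\bw)-\nabla(\tilde\nu\div\bw)-\mu\nabla^\perp\curl\bw
&=-\eta\dot\bu-\tilde\rho\,\bw\cdot\nabla\bu\\
&\quad+\nabla\big((\tilde\lambda-\lambda)\div\bu-\tilde P+P\big).
\end{align*}
Both densities are bounded in $W^{1,q}$. Hence $|\tilde\lambda-\lambda|+|\tilde P-P|\le C|\eta|$ and $\norm{\div(\tilde\rho\bw)}_2\le C\norm{\nabla\bw}_2$. The function $H=1+\norm{\nabla\bu}_\infty+\norm{\dot\bu}_\infty$ belongs to $L^2(0,T)$, by \eqref{W1q}, \eqref{uniform} and \eqref{hardy}. Test the two equations with $\eta$ and $\bw$, and set $Y=\norm\eta_2^2+\norm{\sqrt{\tilde\rho}\,\bw}_2^2$. We get
\[
\frac12Y'+\mu\norm{\nabla\bw}_2^2\le CHY+CH\norm\eta_2\norm{\nabla\bw}_2\le CH^2Y+\frac\mu2\norm{\nabla\bw}_2^2 .
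\]
Since $Y(0)=0$, Gronwall's inequality gives $Y=0$, and then $\nabla\bw=0$. Thus $\eta=0$ and $\bw=0$. This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}
\small

\bibitem{CCK} Y. Cho, H. J. Choe, H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, J. Math. Pures Appl. 83 (2004), 243--275.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.

\bibitem{FHL} J. Fan, X. Huang, M. Lei, Global strong solvability of the two-dimensional compressible Navier--Stokes equations for large initial data, arXiv:2611.29893.

\bibitem{FJLL1} X. Fan, S. Jiang, J. Li, B. L\"u, Global strong solutions and large-time behavior for the two-dimensional compressible flow with general bulk viscosity, arXiv:2611.20577.

\bibitem{FJLL2} X. Fan, S. Jiang, J. Li, B. L\"u, Global dynamics of large smooth solutions to the two-dimensional compressible Navier--Stokes system with Navier-slip boundary conditions, arXiv:2611.20264.

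\bibitem{FLL} X. Fan, J. Li, J. Li, Global existence of strong and weak solutions to 2D compressible Navier--Stokes system in bounded domains with large data and vacuum, Arch. Ration. Mech. Anal. 245 (2022), 239--278.

\bibitem{FLW} X. Fan, J. Li, X. Wang, Large-time behavior of the 2D compressible Navier--Stokes system in bounded domains with large data and vacuum, arXiv:2310.15520.

\bibitem{Ham} R. S. Hamilton, Four-manifolds with positive curvature operator, J. Differential Geom. 24 (1986), 153--179.

\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.

\bibitem{HBL} X. Huang, B. Li, Sharp sign criterion for global existence and blow-up of strong solutions with arbitrarily large initial data in the 3D spherically symmetric compressible Navier--Stokes equations, arXiv:2609.11304.

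\bibitem{HL} X. Huang, J. Li, Existence and blowup behavior of global strong solutions to the two-dimensional barotropic compressible Navier--Stokes system with vacuum and large initial data, J. Math. Pures Appl. 106 (2016), 123--154.

\bibitem{HLX} X. Huang, J. Li, Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier--Stokes equations, Comm. Pure Appl. Math. 65 (2012), 549--585.

\bibitem{HM} X. Huang, W. Meng, Global well-posedness for 2D compressible radially symmetric Navier--Stokes equations with swirl, arXiv:2506.16261.

\bibitem{HMN} X. Huang, W. Meng, A. Ni, Free boundary value problem for the radial symmetric compressible isentropic Navier--Stokes equations with density-dependent viscosity, arXiv:2409.00386.

\bibitem{HSYY} X. Huang, M. Su, W. Yan, R. Yu, Global large strong solutions to the radially symmetric compressible Navier--Stokes equations in 2D solid balls, arXiv:2310.05040.

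\bibitem{JWX} Q. Jiu, Y. Wang, Z. Xin, Global well-posedness of 2D compressible Navier--Stokes equations with large data and vacuum, J. Math. Fluid Mech. 16 (2014), 483--521.

\bibitem{LLY} Q. Li, Z. Liang, Z. Ye, Global large-data strong solutions to the 2D barotropic compressible Navier--Stokes equations with linear bulk viscosity, arXiv:2611.29247.

\bibitem{Lions} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models, Oxford University Press, 1998.

\bibitem{MN} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980), 67--104.

\bibitem{SS} R. Salvi, I. Stra\v{s}kraba, Global existence for viscous compressible fluids and their behavior as $t\to\infty$, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 40 (1993), 17--51.

\bibitem{Sol} V. A. Solonnikov, Solvability of the initial-boundary-value problem for the equations of motion of a viscous compressible fluid, J. Soviet Math. 14 (1980), 1120--1133.

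\bibitem{VK} V. A. Vaigant, A. V. Kazhikhov, On existence of global solutions to the two-dimensional Navier--Stokes equations for a compressible viscous fluid, Siberian Math. J. 36 (1995), 1108--1141.

\bibitem{Zl} A. A. Zlotnik, Uniform estimates and stabilization of symmetric solutions of a system of quasilinear equations, Differ. Equ. 36 (2000), 701--716.

\end{thebibliography}

\end{document}
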